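\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Radial solutions with a prescribed number of nodes\\ for the nonlinear Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Choquard equation
$$
-\Delta u+u=\big(I_\alpha*F(u)\big)F'(u)\quad\mbox{in }\RN,
$$
where $N\ge2$, $0<\alpha<N$ and $I_\alpha$ is the Riesz kernel. Using invariant sets of a descending iteration and a perturbation argument, we find, for every $k\ge0$, a radial solution with exactly $k$ nodes. No condition of Ambrosetti-Rabinowitz type is needed. For $F(u)=|u|^p$ the result holds in the whole existence range $\frac{N-2}{N+\alpha}<\frac1p<\frac{N}{N+\alpha}$. This settles the case $p<2$, in which the Nehari method degenerates and the problem had remained open.
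\end{abstract}

\section{Introduction and main results}

This paper deals with the nodal structure of radial solutions of the Choquard equation
\begin{equation}\label{eq}
-\Delta u+u=\big(I_\alpha*F(u)\big)f(u)\quad\mbox{in }\RN,
\end{equation}
where $N\ge2$, $\alpha\in(0,N)$, $I_\alpha(x)=|x|^{\alpha-N}$ and $F(s)=\int_0^sf$. The model case is
\begin{equation}\label{power}
-\Delta u+u=\big(I_\alpha*|u|^p\big)|u|^{p-2}u\quad\mbox{in }\RN.
\end{equation}
For $N=3$ and $\alpha=p=2$ it describes a polaron at rest, an electron trapped in its own hole, and self-gravitating quantum matter. The sign-changing radial solutions are the excited states of these models. The survey \cite{MV17} gives the physical background.

In the case $N=3$, $\alpha=p=2$, Lieb \cite{Lieb} found the ground state and Lions \cite{Lions} found infinitely many radial solutions. Moroz and Van Schaftingen \cite{MV13} showed that \eqref{power} has a ground state if
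\begin{equation}\label{range}
\frac{N-2}{N+\alpha}<\frac1p<\frac{N}{N+\alpha},
\end{equation}
and that it has no nontrivial regular solution of finite action otherwise. Ground states of \eqref{eq} under assumptions in the spirit of Berestycki and Lions \cite{BL} were obtained in \cite{MV15,BV}. Under such assumptions, and for $F$ even or odd, Cingolani, Gallo and Tanaka \cite{CGT} obtained infinitely many radial solutions, without counting their zeros.

It is natural to ask whether every number of zeros occurs. We call $u$ a \emph{$k$-node solution} if $u\in H^1(\RN)\cap C^2(\RN)$ is a radial solution, $u(0)\ne0$, and $u$ has exactly $k$ zeros in $r=|x|\in(0,\infty)$, all of them simple. For the local equation $-\Delta u+u=|u|^{p-2}u$ such solutions exist for all $k$ and all subcritical $p>2$ \cite{JK,MTW}, and Tang \cite{Tang} proved that they are unique up to sign when $N\ge3$. For $\alpha=p=2$, equation \eqref{power} reduces to a system of ordinary differential equations and can be treated by shooting \cite{TM,CSV}. Huang, Yang and Yu \cite{HYY} used Nehari's method to construct $k$-node solutions for $N=3$, $\alpha=2$ and $\frac52<p<5$. Gui and Guo \cite{GG} extended the construction to general Riesz kernels and $p\ge2$.

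The restriction $p\ge2$ is inherent in that method. Ghimenti and Van Schaftingen \cite{GV} proved that for $p<2$ the infimum of the action on the nodal Nehari set equals the ground state level and is not attained. They found sign-changing solutions in the whole range \eqref{range}, but these are odd with respect to a hyperplane and hence not radial. As far as we know, the existence of $k$-node solutions has remained open for $p<2$. When $\alpha\le N-4$, this is the entire range \eqref{range}. Our first aim is to solve this problem. Our second aim is to treat general nonlinearities, for which no Nehari manifold is available.

We make the following assumptions.
\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$, $sf(s)>0$ for small $s\ne0$, and $f(s)=o(|s|^{\alpha/N})$ as $s\to0$.
\item[$(f_2)$] $\limsup_{|s|\to\infty}sf(s)/|s|^{p^*}\le0$, where $p^*=\frac{N+\alpha}{N-2}$ if $N\ge3$, and $p^*\ge2$ is some real number if $N=2$.
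\end{itemize}
The first theorem concerns nonlinearities that behave at the origin like a power with $p\ge2$.
\begin{itemize}
\item[$(f_3)$] $f(s)=O(|s|)$ as $s\to0$.
\end{itemize}

\begin{theorem}\label{Th1}
Assume $(f_1)$-$(f_3)$. Then, for every integer $k\ge0$, equation \eqref{eq} has a $k$-node solution with $u(0)>0$ and a $k$-node solution with $u(0)<0$.
\end{theorem}

\begin{remark}
{\rm Theorem \ref{Th1} requires no symmetry, monotonicity or superlinearity at infinity. Without a symmetry of $F$, even the existence of infinitely many solutions seems to be new in this generality.}
\end{remark}

When $f$ is sublinear at the origin, the ground state decays only like a power of $|x|$ \cite{MV13}, and nothing obvious prevents a node from travelling along such a tail to infinity. In this case we replace $(f_3)$ by the following condition.
\begin{itemize}
\item[$(f_4)$] $f$ is odd, and there are $s_0>0$ and $b<1$ such that $f\in C^1(0,s_0]$ and
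$$
\tfrac{\alpha}{N}f(s)\le sf'(s)\le bf(s)\quad\mbox{for }0<s\le s_0.
$$
\end{itemize}

\begin{theorem}\label{Th2}
Assume $(f_1)$, $(f_2)$ and $(f_4)$. Then, for every integer $k\ge0$, equation \eqref{eq} has a pair $\pm u$ of $k$-node solutions.
\end{theorem}

Take $f(s)=\sqrt p\,|s|^{p-2}s$, and use Theorem \ref{Th1} for $p\ge2$ and Theorem \ref{Th2} for $p<2$. This gives a complete answer for the model equation.

\begin{corollary}
Let $N\ge2$, $0<\alpha<N$, and let $p>1$ satisfy \eqref{range}. Then \eqref{power} has a $k$-node solution for every integer $k\ge0$.
\end{corollary}

\begin{remark}
{\rm We claim nothing about uniqueness, about $N=1$, or about nonlinearities that satisfy neither $(f_3)$ nor $(f_4)$.}
\end{remark}

Our method comes from the work of Z. Liu, Z.-Q. Wang and J. Zhang \cite{LWZ} on the Schr\"odinger-Poisson system, which builds on \cite{LLW}. We take two ideas from it. The first is to freeze the nonlocal coefficient, which gives an auxiliary operator $A$ that leaves neighborhoods of the cones of one-signed functions invariant. The second is to add a small term of higher order and to remove it afterwards with the Poho\v{z}aev identity.

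Both ideas have to be modified. To count nodes we need the sets of functions with a given sign pattern. These sets are not convex, so the usual flow generated by $A$ need not preserve them. We therefore choose $A$ so that it lowers the energy by itself, and we iterate it. Also, our perturbation carries the weight $|x|^N$. The weight lets it dominate the nonlocal term and gives it the right sign in the Poho\v{z}aev identity. The monotonicity of the number of zeros has been used to find nodal solutions before, along parabolic flows in \cite{CMT,WW,Ianni} and along an iteration in \cite{BT}.

The invariance holds only after $f$ has been cut off near $0$, and the main difficulty is to keep all $k$ nodes when the cut-off is removed. For this we adapt the Sonin-P\'olya argument on successive maxima \cite[Section 7.31]{Szego}. That argument needs a monotone coefficient, and $I_\alpha*F(u)$ need not be monotone near a node. We fill the dips of $|u|$ as in the rising sun lemma of F. Riesz. The filled function generates a monotone potential, and the dips contribute a term whose sign is known by homogeneity.

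Section 2 collects some elementary estimates. Theorem \ref{Th1} is proved in Section 3 and Theorem \ref{Th2} in Section 4.

\section{Preliminaries and functional setting}

We use the following notation.
\begin{itemize}
\item $a=\alpha/N\in(0,1)$ and $\ell_0=2/(1+a)$, so that $1<\ell_0<1/a$.
\item $\|\cdot\|_\ell$ is the norm of $L^\ell(\RN)$, while $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $H^1(\RN)$.
\item Radial functions are also regarded as functions of $r=|x|$, and integrals without a domain are over $\RN$.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}
Let $X$ be the space of continuous radial functions in $H^1(\RN)$, with the norm $\|u\|+\|u\|_\infty$. Strauss' inequality \cite{Strauss} states that
\begin{equation}\label{strauss}
|u(x)|\le C|x|^{-(N-1)/2}\|u\|\quad\mbox{for }u\in X.
\end{equation}
If $u\in X$ and the distribution $\Delta u$ is a continuous function, then integration of the radial equation shows that $u\in C^2(\RN)$.

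\begin{lemma}\label{l21}
\begin{itemize}
\item[{\rm(1)}] For $u\in X\cap C^2$ and $2\le\ell<\infty$,
$$
\|u\|_\infty\le C\|\Delta u\|_\infty^{\frac N{N+2\ell}}\|u\|_\ell^{\frac{2\ell}{N+2\ell}}.
$$
\item[{\rm(2)}] If $u_n\in X\cap C^2$ and $\|u_n\|+\|\Delta u_n\|_\infty\le C$, then a subsequence converges to a Lipschitz function $u\in X$ weakly in $H^1$, uniformly in $\RN$ and in $C^1_{\rm loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
The mean value inequality gives $|u(x)|\le C(R^2\|\Delta u\|_\infty+R^{-N/\ell}\|u\|_\ell)$ for all $R>0$. Optimizing in $R$ yields (1). Part (2) follows from (1), interior elliptic estimates and \eqref{strauss}.
\end{proof}

Set $D(\rho_1,\rho_2)=\int(I_\alpha*\rho_1)\rho_2$.

\begin{lemma}\label{l22}
\begin{itemize}
\item[{\rm(1)}] $D(\rho,\rho)\ge0$ and $|D(\rho_1,\rho_2)|\le C\|\rho_1\|_{\ell_0}\|\rho_2\|_{\ell_0}$ on $L^{\ell_0}$.
\item[{\rm(2)}] If $\rho\in L^\ell\cap L^\infty$ with $1\le\ell<1/a$, then $I_\alpha*\rho$ is continuous, tends to $0$ at infinity, and
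$$
\|I_\alpha*\rho\|_\infty\le C\|\rho\|_\infty^{1-\ell a}\|\rho\|_\ell^{\ell a}.
$$
If $\rho$ is also Lipschitz, then $I_\alpha*\rho$ is $C^1$ with bounded gradient.
\item[{\rm(3)}] If $\rho$ is Lipschitz with compact support, then
$$
\int\rho\;x\cdot\nabla(I_\alpha*\rho)=-\frac{N-\alpha}2D(\rho,\rho).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is the positivity of the Fourier transform of $I_\alpha$ and the Hardy-Littlewood-Sobolev inequality \cite{LL}. For (2), split the kernel smoothly at $|x|\approx R$. H\"older's inequality gives the bound $C(R^\alpha\|\rho\|_\infty+R^{\alpha-N/\ell}\|\rho\|_\ell)$, which we optimize in $R$. The same splitting gives continuity and decay. For the gradient, differentiate $\rho$ in the inner part and the kernel in the outer part.

By homogeneity, $x\cdot\nabla(I_\alpha*\rho)=\alpha I_\alpha*\rho+I_\alpha*(x\cdot\nabla\rho)$. Multiply by $\rho$ and integrate by parts. The left side $Y$ of (3) then satisfies $Y=(\alpha-N)D(\rho,\rho)-Y$.
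\end{proof}

\begin{remark}\label{r21}
{\rm If $f$ has a first positive zero $s_+$, we redefine $f$ to be $0$ on $[s_+,\infty)$, and we do the same on the negative side. By the maximum principle, a solution in $X$ of the new equation satisfies $u\le s_+$ and the analogous lower bound, so it solves \eqref{eq}. Hence we assume from now on that
$$
0\le sf(s)\le C\big(|s|^{1+a}+|s|^{p^*}\big)\quad\mbox{for }s\in\R.
$$
In particular $F(s)>0$ for $s\neq0$.}
\end{remark}

\section{Proof of Theorem \ref{Th1}}

Let $\mathcal G$ be the set of continuous functions $g$ with compact support in $\R\setminus\{0\}$ and $sg(s)\ge0$. For $g\in\mathcal G$ we write $G(s)=\int_0^sg\ge0$ and consider
\begin{equation}\label{cut}
-\Delta u+u=\big(I_\alpha*G(u)\big)g(u).
\end{equation}
Both theorems will be deduced from the next result.

\begin{proposition}\label{p31}
Let $k\ge0$, and let $g_*\in\mathcal G$ vanish identically on neither half-line. There is $M>0$ with the following property. For every $g\in\mathcal G$ with $|g|\ge|g_*|$ and every sign $\sigma\in\{+,-\}$, equation \eqref{cut} has a $k$-node solution with $\sigma u(0)>0$ and $\|u\|\le M$.
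\end{proposition}

Fix such a $g$, and choose $\delta>0$ with $g=0$ on $[-4\delta,4\delta]$. For $\la\in(0,1]$ choose a Lipschitz function $g_\la\in\mathcal G$ such that
$$
|g_\la|\ge|g|,\qquad\|g_\la-g\|_\infty\le\la,\qquad g_\la=0\ \mbox{ on }[-3\delta,3\delta],
$$
with support in a compact set independent of $\la$. For instance, take $g_\la(s)={\rm sgn}(s)\sup_t\big(|g(t)|-L|s-t|\big)$ with $L$ large. Let $L=L(\la)$ be a Lipschitz constant of $g_\la$, and let $G_\la$ be the primitive of $g_\la$ vanishing at $0$. Put
$$
\mu=2+\tfrac2N,\qquad H(s)=(|s|-2\delta)_+^\mu,\qquad h=H',\qquad W_u=I_\alpha*G_\la(u).
$$
Then $H$ is convex and $sh(s)\ge\mu H(s)$. The perturbed problem is
\begin{equation}\label{pert}
-\Delta u+u=W_ug_\la(u)+\la|x|^Nh(u),\qquad u\in X,
\end{equation}
and its functional is
$$
J_\la(u)=\frac12\|u\|^2-\frac12D\big(G_\la(u),G_\la(u)\big)-\la\int|x|^NH(u).
$$
By \eqref{strauss}, the functions $G_\la(u)$ and $H(u)$ are supported in a ball whose radius depends only on $\delta$ and a bound for $\|u\|$. Hence $J_\la$ is continuous on $X$, and $u\mapsto W_u$ is continuous from $X$ to $L^\infty$.

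\subsection{Properties of the operator $A$}

Fix $\la$. For $u\in X$, let $v=A(u)$ be the unique solution in $H^1(\RN)$ of the linear equation
\begin{equation}\label{A}
-\Delta v+(1+LW_u)v=W_u\big(Lu+g_\la(u)\big)+\la|x|^Nh(u).
\end{equation}
The fixed points of $A$ are the solutions of \eqref{pert}.

\begin{lemma}\label{l31}
The operator $A:X\to X$ is continuous and takes values in $C^2(\RN)$. With $d=u-A(u)$,
\begin{equation}\label{descent}
J_\la(u)-J_\la(A(u))\ge\frac12\|d\|^2+\frac L2\int W_ud^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $W_u\ge0$ is bounded, the inverse of $-\Delta+1+LW_u$ has norm at most $1$ from $L^2$ to $H^1$, and from $L^2\cap L^\infty$ (with the sup norm) to $L^\infty$. The right side of \eqref{A} is continuous and radial, and it depends continuously on $u$ in $L^2\cap L^\infty$. The first assertions follow.

Let $v=A(u)$. Testing \eqref{A} with $d$ gives
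$$
\frac12\|u\|^2-\frac12\|v\|^2=\frac12\|d\|^2+\int\Big(LW_ud+W_ug_\la(u)+\la|x|^Nh(u)\Big)d.
$$
Since $D$ is nonnegative and $g_\la$ is $L$-Lipschitz,
\begin{align*}
\frac12D\big(G_\la(v),G_\la(v)\big)-\frac12D\big(G_\la(u),G_\la(u)\big)
&\ge\int W_u\big(G_\la(v)-G_\la(u)\big)\\
&\ge-\int W_u\Big(g_\la(u)d+\frac L2d^2\Big).
\end{align*}
By convexity, $H(v)-H(u)\ge-h(u)d$. Adding these relations gives \eqref{descent}.
\end{proof}

\begin{lemma}\label{l32}
Let $u_0\in X$ and $u_n=A^n(u_0)$. If $J_\la(u_n)\ge0$ for all $n$, then a subsequence of $\{u_n\}$ converges uniformly to a solution $u$ of \eqref{pert} with $J_\la(u)\le J_\la(u_0)$.
\end{lemma}

\begin{proof}
Write $d_n=u_n-u_{n+1}$ and $W_n=W_{u_n}$. By \eqref{descent}, $\|d_n\|^2+\int W_nd_n^2\to0$. Fix $\gamma\in(2,\mu)$. Testing \eqref{A} with $u_n$, we obtain
\begin{align*}
&\gamma J_\la(u_n)-(d_n,u_n)-L\int W_nd_nu_n\\
&\quad=\Big(\frac\gamma2-1\Big)\|u_n\|^2+\int W_n\Big(u_ng_\la(u_n)-\frac\gamma2G_\la(u_n)\Big)+\la\int|x|^N\big(u_nh(u_n)-\gamma H(u_n)\big)\\
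&\quad\ge\Big(\frac\gamma2-1\Big)\|u_n\|^2-\frac\gamma2\int W_nG_\la(u_n)+\la(\mu-\gamma)\int|x|^NH(u_n).
\end{align*}
Let $S_n=\{|u_n|>3\delta\}$. The function $G_\la(u_n)$ is bounded uniformly in $n$ and vanishes outside $S_n$. Lemma \ref{l22}(2) with $\ell=1$ gives $\|W_n\|_\infty\le C|S_n|^a$, so that
$$
\int W_nG_\la(u_n)\le C|S_n|^{1+a},\qquad\Big|\int W_nd_nu_n\Big|\le C|S_n|^{a/2}\|u_n\|.
$$
On the other hand, $\int|x|^NH(u_n)\ge\delta^\mu\int_{S_n}|x|^N\ge c|S_n|^2$. Therefore
$$
\|u_n\|^2+|S_n|^2\le C\big(1+\|u_n\|+|S_n|^{a/2}\|u_n\|+|S_n|^{1+a}\big).
$$
Since $a<1$, the sequences $\|u_n\|$ and $\|W_n\|_\infty$ are bounded.

Let $m_n=\|u_n\|_\infty$. By \eqref{A} and \eqref{strauss}, $\|\Delta u_{n+1}\|_\infty\le C(1+m_{n+1}+m_n^{\mu-1})$. Lemma \ref{l21}(1) with $\ell=2$ then gives $m_{n+1}\le C\big(1+m_n^{(N+2)/(N+4)}\big)$. Thus $m_n$ and $\|\Delta u_{n+1}\|_\infty$ are bounded.

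By Lemma \ref{l21}(2), a subsequence converges to some $u\in X$, uniformly and weakly in $H^1$. Since $d_n\to0$ in $H^1$, we can pass to the limit in \eqref{A}, and $u$ solves \eqref{pert}. The bound on $J_\la(u)$ follows from the weak lower semicontinuity of the norm.
\end{proof}

\subsection{Invariant sets of the descending iteration}

For $j\ge1$, let $U_j^\pm$ be the set of those $u\in X$ for which there are radii $0\le r_1<\dots<r_j$ with
$$
\pm(-1)^{i-1}u(r_i)>\delta,\qquad i=1,\dots,j.
$$
Define $V_j^\pm$ in the same way, with $\ge\delta$ in place of $>\delta$, and put
$$
P_j^\pm=X\setminus U_j^\mp.
$$
Since elements of $X$ tend to $0$ at infinity, $V_j^\pm$ and $P_j^\pm$ are closed under uniform convergence in $X$. The sets $P_1^\pm=\{\pm u\ge-\delta\}$ are neighborhoods of the positive and negative cones. We have
\begin{equation}\label{nest}
P_{j+1}^+\cap P_{j+1}^-=P_j^+\cup P_j^-,\qquad P_1^+\cap P_1^-=\{\|u\|_\infty\le\delta\}.
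\end{equation}
Indeed, an alternating chain of length $j+1$ contains chains of length $j$ of both types. Conversely, given chains of length $j$ of both types, the smaller of the two first radii can be placed in front of the other chain.

\begin{lemma}\label{l33}
If $A(u)\in V_j^\pm$, then $u\in U_j^\pm$. In particular, $A(P_j^\pm)\subset P_j^\pm$.
\end{lemma}

\begin{proof}
Let $r_1<\dots<r_j$ be a chain for $v=A(u)$. Move each $r_i$ to a maximum point of $|v|$ on the component of $\{r\ge0:v(r)\ne0\}$ that contains it. This preserves the order of the radii. Suppose that $v(r_i)\ge\delta$. Then $\Delta v\le0$ at $r_i$, and \eqref{A} gives
$$
(1+LW_u)\delta\le W_u\big(Lu+g_\la(u)\big)+\la|x|^Nh(u)\quad\mbox{at }r_i.
$$
If $u(r_i)\le\delta$, the right side is at most $LW_u\delta$, which is impossible. Hence $u(r_i)>\delta$. In the same way, $v(r_i)\le-\delta$ implies $u(r_i)<-\delta$.
\end{proof}

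\begin{lemma}\label{l34}
If $u\in P_{k+1}^\sigma\cap V_{k+1}^\sigma$ solves \eqref{cut}, then $u$ is a $k$-node solution and $\sigma u(0)>0$.
\end{lemma}

\begin{proof}
Where $|u|\le4\delta$, the equation reads $\Delta u=u$. Since $u\not\equiv0$, uniqueness for this linear equation shows that $u(0)\ne0$ and that all zeros are simple. By the maximum principle, every component of $\{u\neq0\}$ contains a point where $|u|>4\delta$. The signs of consecutive components alternate. They contain the alternating pattern of length $k+1$ that starts with $\sigma$, but not the one that starts with $-\sigma$. So there are exactly $k+1$ components, and the first has sign $\sigma$.
\end{proof}

\subsection{Existence of a solution with $k$ nodes}

Let $B$ be the closed unit ball of $\R^{k+1}$. For $1\le j\le k+1$ set
$$
\Pi_j^\pm=\{t\in B:\ \pm t_j\ge0,\ t_i=0\mbox{ for }i>j\}.
$$

\begin{lemma}\label{l35}
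There is a continuous map $\varphi:B\to X$, depending only on $k$ and $g_*$, such that $\varphi(0)=0$, $\varphi(\Pi_j^\pm)\subset P_j^\pm$, and $J_\la(\varphi(t))<0$ for $|t|=1$.
\end{lemma}

\begin{proof}
Put
$$
\psi_t(r)=(1-r)_+\sum_{i=1}^{k+1}t_i(-r)^{i-1},\qquad\varphi(t)(x)=\Lambda\psi_t(|x|/R).
$$
Suppose that $t\in\Pi_j^+$ and $\varphi(t)\in U_j^-$. The polynomial factor has degree at most $j-1$ and is negative at the first point of the rescaled chain. It has $j-1$ roots $\xi_i$ to the right of that point, so it equals $t_j\prod_i(\xi_i-r)$. This contradicts $t_j\ge0$. The case of $\Pi_j^-$ is symmetric.

The primitive $G_*$ of $g_*$ is positive for large $|s|$. Hence we can fix $\Lambda$ so that $D(G_*(\Lambda\psi_t),G_*(\Lambda\psi_t))\ge c>0$ for $|t|=1$. Since $G_\la\ge G_*\ge0$,
$$
J_\la(\varphi(t))\le C(R^{N-2}+R^N)-\frac c2R^{N+\alpha}\quad\mbox{for }|t|=1.
$$
It remains to fix $R$ large.
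\end{proof}

\begin{lemma}\label{l36}
For every $n\ge0$ there is $t\in B$ such that $A^n\varphi(t)\in U_{k+1}^\sigma$ and $J_\la(A^n\varphi(t))\ge0$.
\end{lemma}

\begin{proof}
Write $u_t=A^n\varphi(t)$. Define a continuous map $\Psi:B\to\R^{k+1}$ by
$$
\Psi_j(t)={\rm dist}(u_t,P_j^-)-{\rm dist}(u_t,P_j^+),\qquad j=1,\dots,k+1,
$$
where the distance is taken in the sup norm. By Lemmas \ref{l33} and \ref{l35}, $u_t\in P_j^\pm$ for $t\in\Pi_j^\pm$. This has two consequences.
\begin{itemize}
\item[(i)] If $t\neq0$ and $t_j$ is its last nonzero coordinate, then $t_j\Psi_j(t)\ge0$.
\item[(ii)] If $\Psi(t)=0$, then $\|u_t\|_\infty\le\delta$.
\end{itemize}
For (ii), note that $u_t\in P_{k+1}^+\cup P_{k+1}^-$. If $u_t\in P_j^+\cup P_j^-$ and $\Psi_j(t)=0$, then $u_t\in P_j^+\cap P_j^-$. So (ii) follows from \eqref{nest} by downward induction.

Let
$$
O=\{t\in B:\ J_\la(u_t)>0\ \mbox{ or }\ \|u_t\|_\infty<2\delta\}.
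$$
Since $J_\la(u)=\frac12\|u\|^2$ when $\|u\|_\infty\le2\delta$, we have $J_\la(u_t)\ge0$ on $\overline O$. By \eqref{descent}, $J_\la(u_t)<0$ for $|t|=1$. Thus $O$ is an open neighborhood of $0$ in $\R^{k+1}$.

On $\partial O$ we have $\|u_t\|_\infty\ge2\delta$, so $\Psi\ne0$ there by (ii). By (i), the linear homotopy between $\Psi$ and the identity has no zero on $\partial O$. Hence $\deg(\Psi,O,0)=1$. The degree vanishes at points far from the origin, so $\Psi(\partial O)$ meets the ray $\{\sigma se_{k+1}:s>0\}$. At the corresponding $t\in\partial O$ we have ${\rm dist}(u_t,P_{k+1}^{-\sigma})>0$, that is, $u_t\in U_{k+1}^\sigma$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p31}}]
{\bf Step 1.} We solve the perturbed problem. The sets
$$
T_n=\{t\in B:\ A^n\varphi(t)\in V_{k+1}^\sigma,\ J_\la(A^n\varphi(t))\ge0\}
$$
are compact. They are nonempty by Lemma \ref{l36} and decreasing by Lemmas \ref{l31} and \ref{l33}. Take $t\in\bigcap_nT_n$. Then $\varphi(t)\in U_{k+1}^\sigma$ by Lemma \ref{l33}. Since $\varphi(t)\in P_{k+1}^+\cup P_{k+1}^-$, it follows that $\varphi(t)\in P_{k+1}^\sigma$. So the whole orbit of $\varphi(t)$ lies in $P_{k+1}^\sigma\cap V_{k+1}^\sigma$. Lemma \ref{l32} gives a solution $u_\la$ of \eqref{pert} with
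$$
u_\la\in P_{k+1}^\sigma\cap V_{k+1}^\sigma,\qquad J_\la(u_\la)\le c_k:=\max_{t\in B}\tfrac12\|\varphi(t)\|^2.
$$

{\bf Step 2.} We bound $u_\la$. Outside a ball $\Delta u_\la=u_\la$, so $u_\la$ and its derivatives decay exponentially. Multiply \eqref{pert} by $x\cdot\nabla u_\la$ and use Lemma \ref{l22}(3). This gives the Poho\v{z}aev identity
$$
\frac{N-2}2\|\nabla u_\la\|_2^2+\frac N2\|u_\la\|_2^2=\frac{N+\alpha}2D\big(G_\la(u_\la),G_\la(u_\la)\big)+2N\la\int|x|^NH(u_\la).
$$
Eliminating the nonlocal term from $J_\la(u_\la)$, we find
$$
(N+\alpha)J_\la(u_\la)=\frac{\alpha+2}2\|\nabla u_\la\|_2^2+\frac\alpha2\|u_\la\|_2^2+(N-\alpha)\la\int|x|^NH(u_\la).
$$
Hence $\|u_\la\|^2\le M^2:=2(N+\alpha)c_k/\alpha$, and $M$ depends only on $k$ and $g_*$.

{\bf Step 3.} We let $\la\to0$. By \eqref{strauss}, $|u_\la|\le2\delta$ outside a ball independent of $\la$. Thus $\|\Delta u_\la\|_\infty\le C(1+\|u_\la\|_\infty^{\mu-1})$, and Lemma \ref{l21}(1) with $\ell=2$ bounds $\|u_\la\|_\infty$. By Lemma \ref{l21}(2), along a sequence $\la\to0$ the functions $u_\la$ converge uniformly to a solution $u\in P_{k+1}^\sigma\cap V_{k+1}^\sigma$ of \eqref{cut} with $\|u\|\le M$. Lemma \ref{l34} completes the proof.
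\end{proof}

\subsection{Removing the cut-off}

Choose even continuous functions $0\le\zeta_1\le\zeta_2\le\dots\le1$ with compact support in $\R\setminus\{0\}$, such that $\zeta_n=1$ on $[1/n,n]$ and $\zeta_n$ is nondecreasing on $[0,n]$. Put $g_n=\zeta_nf\in\mathcal G$ and $G_n(s)=\int_0^sg_n$. We apply Proposition \ref{p31} with $g_*=g_{n_0}$ for a large $n_0$. For $n\ge n_0$ it gives $k$-node solutions $u_n$ of
\begin{equation}\label{un}
-\Delta u_n+u_n=W_ng_n(u_n),\qquad W_n=I_\alpha*G_n(u_n),
\end{equation}
with $\sigma u_n(0)>0$ and $\|u_n\|\le M$. Each $u_n$ decays exponentially.

\begin{lemma}\label{l37}
Assume $(f_1)$-$(f_2)$. Along a subsequence, $u_n\to u$ uniformly and in $C^1_{\rm loc}$, and $W_n\to W:=I_\alpha*F(u)$ uniformly. The limit $u$ is a $j$-node solution of \eqref{eq} for some $j\le k$, and $\sigma u(0)>0$. If the zeros of all $u_n$ lie in a fixed bounded interval, then $j=k$.
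\end{lemma}

\begin{proof}
By the Sobolev inequality, $G_n(u_n)$ is bounded in $L^{\ell_0}$. Suppose that $m_n=\|u_n\|_\infty\to\infty$ along a subsequence. If $N\ge3$, Lemma \ref{l22}(2) gives
$$
\|W_n\|_\infty\le Cm_n^{p^*(1-\ell_0a)}=Cm_n^{\frac{N-\alpha}{N-2}}.
$$
By $(f_2)$, $\|\Delta u_n\|_\infty=o\big(m_n^{(N+2)/(N-2)}\big)$. Lemma \ref{l21}(1) with $\ell=\frac{2N}{N-2}$ then gives $m_n=o(m_n)$, a contradiction. If $N=2$, then $\|\Delta u_n\|_\infty$ is bounded by a fixed power of $m_n$, and a large $\ell$ gives the same contradiction. So $m_n$ and $\|\Delta u_n\|_\infty$ are bounded. Lemmas \ref{l21}(2) and \ref{l22}(2) yield the stated convergence, and $u\in X\cap C^2$ solves \eqref{eq}.

If $u=0$, then $m_n\to0$. By $(f_1)$ and Lemma \ref{l22}(1),
$$
\|u_n\|^2=D\big(G_n(u_n),u_ng_n(u_n)\big)\le o(1)\|u_n\|_2^{2+2a}\le o(1)\|u_n\|^2,
$$
which is impossible. So $u\ne0$. Hence $W>0$, and $W\in C^1$ by Lemma \ref{l22}(2). The function $E=\frac12u'^2+\frac12u^2+WF(u)\ge0$ satisfies
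$$
E'=-\frac{N-1}ru'^2+2uu'+W'F(u).
$$
Thus $E'\le CE$ on bounded subsets of $(0,\infty)$, and $|E'|\le CE$ on compact subsets. By Gronwall's inequality, $E>0$ on $[0,\infty)$. This means that $u(0)\ne0$ and that all zeros of $u$ are simple. Therefore, if $u(R)\neq0$, then $u_n$ and $u$ have the same number of zeros in $[0,R]$ for large $n$. The remaining assertions follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th1}}]
By $(f_3)$, $|g_n(u_n)|\le C|u_n|$. Since $W_n\to W$ uniformly and $W$ vanishes at infinity, there is $R$ such that $W_n|g_n(u_n)|\le\frac12|u_n|$ for $r\ge R$ and large $n$. By the maximum principle, no component of $\{u_n\ne0\}$ lies in $(R,\infty)$. So all zeros of $u_n$ lie in $(0,R)$, and Lemma \ref{l37} gives the result.
\end{proof}

\section{Proof of Theorem \ref{Th2}}

In this section we assume $(f_1)$, $(f_2)$ and $(f_4)$, with $s_0$ so small that $f>0$ on $(0,s_0]$. Let $u_n$, $u$, $W_n$ and $W$ be as in Lemma \ref{l37}. We have to show that the zeros of $u_n$ stay bounded. The last argument of Section 3 no longer applies, because $f(s)/s\to\infty$ as $s\to0$.

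\subsection{Estimates at infinity}

Fix $\beta$ with $\frac N{1+a}<\beta<N$, and put $\eta=\beta(1+a)-N>0$. Note that $\beta>N/2$.

\begin{lemma}\label{l41}
There is $C$ such that $|u_n(x)|\le C(1+|x|)^{-\beta}$ for all $n$ and $x$.
\end{lemma}

\begin{proof}
Let $\phi(x)=(1+|x|^2)^{-\beta/2}$, and let $|u_n|/\phi$ attain its maximum at $x_n$. It suffices to show that $r_n=|x_n|$ is bounded. Suppose that $r_n\to\infty$ along a subsequence. Then $\tau_n=|u_n(x_n)|\to0$ by \eqref{strauss}. By oddness we may assume $u_n(x_n)>0$. At $x_n$ we have $\Delta u_n\le\tau_n\Delta\phi/\phi\le\tau_n/2$ for large $n$. So \eqref{un} and $(f_1)$ give
\begin{equation}\label{touch}
\tau_n\le o(1)\,\tau_n^aW_n(x_n).
\end{equation}
We estimate $W_n(x_n)$, using $G_n(u_n)\le C|u_n|^{1+a}$. For $|y|\ge r_n/2$ we have $|u_n(y)|\le C\tau_n$. By Lemma \ref{l22}(2) with $\ell=\ell_0$, this region contributes at most $C\tau_n^{1-a}\|u_n\|_2^{2a}$. By H\"older's inequality and $\beta<N$, the region $|y|<r_n/2$ contributes at most
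$$
Cr_n^{\alpha-N}\|u_n\|_2^{2a}\Big(\int_{|y|<r_n}|u_n|\Big)^{1-a}\le Cr_n^{\alpha-N}(\tau_nr_n^N)^{1-a}=C\tau_n^{1-a}.
$$
Hence $W_n(x_n)\le C\tau_n^{1-a}$, which contradicts \eqref{touch}.
\end{proof}

\begin{lemma}\label{l42}
Given $C_0,\e>0$, there is $R>0$ with the following property. If $\rho$ is radial and Lipschitz and $0\le\rho\le C_0(1+|x|)^{-N-\eta}$, then $V=I_\alpha*\rho$ satisfies, for $r\ge R$,
\begin{align*}
\big|r^{N-\alpha}V(r)-\|\rho\|_1\big|&\le\e,\\
r^{N-\alpha+1}V'(r)&\le-(N-\alpha)\|\rho\|_1+\e+Cr^{N+1}\|(\rho')_+\|_{L^\infty(r/2,2r)},
\end{align*}
where $C$ depends only on $N$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\frac12,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac23,\frac32]$. Given $x$ with $|x|=r$, write $\rho=\rho_1+\rho_2$, where $\rho_1(y)=\chi(|y|/r)\rho(y)$.

On the support of $\rho_2$ we have $|x-y|\ge r/3$. There the functions $r^{N-\alpha}I_\alpha(x-y)$ and $r^{N-\alpha}x\cdot\nabla I_\alpha(x-y)$ are bounded. As $r\to\infty$ they tend to $1$ and $-(N-\alpha)$, uniformly for $y$ in compact sets. So $\rho_2$ produces the terms $\|\rho\|_1$ and $-(N-\alpha)\|\rho\|_1$, with errors that tend to $0$ uniformly in $\rho$.

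Next, $r^{N-\alpha}(I_\alpha*\rho_1)(x)\le CC_0r^{-\eta}$, and
$$
\rho_1'\le\Lambda:=\|(\rho')_+\|_{L^\infty(r/2,2r)}+CC_0r^{-N-\eta-1}.
$$
The function $\rho_1+\Lambda(2r-|y|)_+$ is radially nonincreasing, and hence so is its convolution with $I_\alpha$. The gradient of $I_\alpha*(2r-|y|)_+$ is bounded by $Cr^\alpha$. Therefore $(I_\alpha*\rho_1)'(r)\le C\Lambda r^\alpha$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l43}
There is $R_1$ such that $uu'<0$ on $[R_1,\infty)$.
\end{lemma}

\begin{proof}
Since $u$ has finitely many zeros and $f$ is odd, we may assume that $0<u\le s_0$ on $[R_0,\infty)$ and $u'(R_0)<0$. By Lemma \ref{l41}, both $F(u)$ and $uf(u)$ are at most $C(1+r)^{-N-\eta}$. By Lemma \ref{l42}, $cr^{\alpha-N}\le W\le Cr^{\alpha-N}$ on $[R_0,\infty)$. Put $\xi=u'/u$ and $\Phi=Wf(u)/u>0$. Then
$$
\xi'=1-\xi^2-\frac{N-1}r\xi-\Phi,\qquad\frac{\Phi'}\Phi=\frac{W'}W-\Big(1-\frac{uf'(u)}{f(u)}\Big)\xi.
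$$
At a local maximum of $\xi$ with $\xi\ge0$ we have $0\ge\xi''=\frac{N-1}{r^2}\xi-\Phi'$, so that $\Phi'\ge0$. By $(f_4)$,
\begin{equation}\label{locmax}
(1-b)\xi\le W'/W\quad\mbox{at every local maximum of $\xi$ with }\xi\ge0.
\end{equation}

Let $(r_1,r_2)$ be a component of $\{r>R_0:\xi>0\}$. It is bounded because $u\to0$. Since $\xi$ vanishes at both ends and $\xi'(r_1)\ge0\ge\xi'(r_2)$, we have $\Phi(r_1)\le1\le\Phi(r_2)$. As $u(r_1)<u(r_2)$ and $f(s)/s$ is decreasing on $(0,s_0]$, it follows that $W(r_1)\le W(r_2)$. Hence $r_2\le Cr_1$.

Now suppose that $W'/W\le Cr^{-K}$ on $[R_0,\infty)$ for some $K\in\R$. Applying \eqref{locmax} at the maximum of $\xi$ on each component, we get $\xi\le Cr^{-K}$. Thus $(F(u))'=uf(u)\xi\le Cr^{-N-\eta-K}$, and Lemma \ref{l42} gives
$$
\frac{W'}W\le-\frac cr+Cr^{-K-\eta}\quad\mbox{for large }r.
$$
In particular, the supposition holds with $K+\eta$ in place of $K$. It holds for $K=\alpha-N$, because $W'$ is bounded. After finitely many steps we find that $W'<0$ for large $r$.

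By \eqref{locmax}, $\xi$ then has no nonnegative local maximum for large $r$. Since $\xi<0$ at arbitrarily large radii, we conclude that $\xi<0$ for all large $r$.
\end{proof}

\subsection{Confinement of the nodes}

Fix $\theta<N/2$ so close to $N/2$ that the numbers $\nu=N-2\theta$ and $\kappa=N-\theta(1+a)$ satisfy
\begin{equation}\label{kappa}
0<\nu<2,\qquad\frac{N-\alpha}2<\kappa<N-\alpha.
\end{equation}
This is possible because $\kappa$ decreases to $\frac{N-\alpha}2$ as $\theta$ increases to $N/2$. The function $z_n=r^\theta u_n$ solves
\begin{equation}\label{z}
z_n''+\frac{\nu-1}rz_n'-\omega z_n+r^\theta W_ng_n(u_n)=0,\qquad\omega=1-\frac{\theta(\theta+2-N)}{r^2}.
\end{equation}
By $(f_4)$, the function $\psi_n(s)=g_n(s)/s^a$ is nondecreasing on $(0,s_0]$ for large $n$. So, for $|s|\le w\le s_0$,
\begin{equation}\label{mono}
(1+a)\big(G_n(w)-G_n(s)\big)\le\psi_n(w)\big(w^{1+a}-|s|^{1+a}\big)\le wg_n(w)-sg_n(s).
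\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{Th2}}]
By Lemma \ref{l37}, it is enough to prove that $u_n$ has no zero in $[R_1,\infty)$ for large $n$.

{\bf Step 1.} We fill the dips of $|z_n|$. For $r\ge1$ put
$$
\bar z_n(r)=\max_{s\ge r}|z_n(s)|,\qquad w_n=r^{-\theta}\bar z_n\ge|u_n|.
$$
These functions are locally Lipschitz and nonincreasing. Since $\theta<\beta$, Lemma \ref{l41} gives $w_n\le Cr^{-\beta}$. Let $R_2\ge\max\{1,2R_1\}$ be a large number, independent of $n$, such that $w_n\le s_0$ and $(r^\nu\omega)'\ge0$ on $[R_2,\infty)$. One more largeness condition on $R_2$ is imposed below.

Let $\varrho_n$ be a maximum point of $|z_n|$ on $[R_2,\infty)$. We have $|z_n(R_2)|\to R_2^\theta|u(R_2)|>0$ and $|z_n|\le Cr^{\theta-\beta}$, so $\varrho_n$ is bounded. By Lemma \ref{l43} and the $C^1_{\rm loc}$ convergence,
\begin{equation}\label{inner}
u_nu_n'<0\quad\mbox{on }[R_1,\varrho_n]\mbox{ for large }n.
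\end{equation}
Define
$$
Q_n=\begin{cases}G_n(u_n),&r\le\varrho_n,\\ G_n(w_n),&r\ge\varrho_n,\end{cases}\qquad q_n=Q_n-G_n(u_n)\ge0.
$$
Both functions are Lipschitz with compact support, and $q_n=0$ for $r\le\varrho_n$. By \eqref{inner}, $Q_n$ is nonincreasing on $[R_1,\infty)$. Moreover,
$$
Q_n\le C_0(1+r)^{-N-\eta},\qquad\|Q_n\|_1\ge\|G_n(u_n)\|_1\ge c_0>0
$$
for large $n$, with $C_0$ and $c_0$ independent of $n$ and $R_2$. Since $\kappa<N-\alpha$, Lemma \ref{l42} allows us to fix $R_2$ so large that $\widetilde W_n=I_\alpha*Q_n$ satisfies
\begin{equation}\label{neg}
r\widetilde W_n'+\kappa\widetilde W_n<0\quad\mbox{for }r\ge R_2.
\end{equation}

{\bf Step 2.} We derive an inequality on each dip. Fix a large $n$ and omit it from the notation, so that $u,g,G,W$ now stand for $u_n,g_n,G_n,W_n$. Let
$$
\Omega=\{r>\varrho:\ |z(r)|<\bar z(r)\},
$$
and let $(r_1,r_2)$ be a component of $\Omega$. It is bounded because $z\to0$. On it $\bar z$ equals a constant $m>0$, and $|z(r_1)|=|z(r_2)|=m$. The point $r_2$ is a local maximum of $|z|$, so $z'(r_2)=0$. On $[r_1,r_2]$ we have $w=mr^{-\theta}$ and $q=G(w)-G(u)$. Set
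$$
e=\frac12r^\nu z'^2+\frac12r^\nu\omega\,(m^2-z^2)-r^NWq.
$$
Since $G$ is even, $q$ vanishes at $r_1$ and $r_2$. Hence $e(r_1)\ge0=e(r_2)$. Using \eqref{z} and then \eqref{mono}, we compute
\begin{align*}
e'={}&\Big(1-\frac\nu2\Big)r^{\nu-1}z'^2+\frac12(r^\nu\omega)'(m^2-z^2)-r^{N-1}(rW'+NW)q\\
&+\theta r^{N-1}W\big(wg(w)-ug(u)\big)\\
\ge{}&\Big(1-\frac\nu2\Big)r^{\nu-1}z'^2-r^{N-1}(rW'+\kappa W)q.
\end{align*}
Since $z$ is not constant on $(r_1,r_2)$ and $\nu<2$, integration gives
\begin{equation}\label{dip}
\int_{r_1}^{r_2}(rW'+\kappa W)\,q\,r^{N-1}\,dr>0.
\end{equation}

{\bf Step 3.} We show that $\Omega$ is empty. Suppose not. As $q$ vanishes outside $\Omega$, summing \eqref{dip} over all components gives
$$
\int(x\cdot\nabla W+\kappa W)\,q>0.
$$
On the other hand, $W=\widetilde W-I_\alpha*q$. By Lemma \ref{l22}(3), \eqref{neg} and \eqref{kappa},
$$
\int(x\cdot\nabla W+\kappa W)\,q=\int\big(x\cdot\nabla\widetilde W+\kappa\widetilde W\big)q-\Big(\kappa-\frac{N-\alpha}2\Big)D(q,q)\le0.
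$$
This contradiction shows that $\Omega=\emptyset$.

The zeros of $u_n$ are simple, so any zero beyond $\varrho_n$ would belong to $\Omega$. Together with \eqref{inner}, this shows that all zeros of $u_n$ lie in $(0,R_1)$ for large $n$. By Lemma \ref{l37}, the limit of $\{u_n\}$ is a $k$-node solution of \eqref{eq}. Since $f$ is odd, so is its negative.
\end{proof}

\end{document}
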